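\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{DF}{Definition}[section]
\newtheorem{LM}[DF]{Lemma}
\newtheorem{PROP}[DF]{Proposition}
\newtheorem{THM}[DF]{Theorem}
\newtheorem{COR}[DF]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{Q.E.D.}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}

\title{Quantum Isomorphisms of Graphs in Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complexity of deciding whether two finite graphs admit a
quantum isomorphism of a fixed dimension $d$. For $d\le2$ this is the graph
isomorphism problem, and for every $d\ge3$ it is complete for the existential
theory of the reals, hence NP-hard.
\end{abstract}

\maketitle

\section{Introduction}

A quantum isomorphism between two graphs, as introduced by Atserias,
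Man\v cinska, Roberson, \v S\'amal, Severini and Varvitsiotis \cite{AMR}, is
an analogue of a permutation matrix whose entries are projections on $\C^d$.
For $d=1$ it is an ordinary isomorphism, and its existence can be decided in
quasipolynomial time \cite{Ba}. When $d$ is unrestricted, its existence is
undecidable \cite{AMR,Sl}. These two facts leave the following problem:
{\em How hard is it to decide quantum isomorphism in a given dimension?}

The number $d$ measures entanglement. A quantum isomorphism of dimension $d$
allows two separated players, who share a maximally entangled state in
$\C^d\otimes\C^d$, to answer questions as if the graphs were isomorphic.
Entangled qubits give no advantage in winning a game with certainty
\cite{BMT}. On the other hand, the magic square of Mermin \cite{Me} leads to
non-isomorphic graphs with a quantum isomorphism of dimension $4$ \cite{AMR}.
To our knowledge, it was not known whether dimension $3$ is possible, nor
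whether the problem is NP-hard for any fixed $d$.

The difficulty is that quantum isomorphisms can be composed and inverted.
The constraints they naturally express are therefore linear equations over
$\Z_m$, to be solved by operators in the sense of Cleve and Mittal \cite{CM}.
Such equations do not directly prescribe the rank of a projection, or the
orthogonality of two vectors. Slofstra \cite{Sl} encodes more general
relations by linear equations, at the cost of enlarging the Hilbert space.
Odd dimensions present a further obstacle, because there one needs an odd
prime in the modulus. For odd moduli, Pauli operators solve only the systems
that have scalar solutions \cite{QW}. Systems with operator solutions and no
scalar ones were found for odd primes by Slofstra and Zhang \cite{SZ}, with no
bound on the dimension.

In this paper we solve the problem for all $d$. The answer changes at $d=3$:
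from there on the problem is $\exists\R$-complete, that is, as hard as
deciding whether a system of polynomial equations has a real solution. The
method goes beyond the work just mentioned in two other respects. First, it
gives for every $d\ge3$ a pair of graphs that are quantum isomorphic in
exactly the dimensions divisible by $d$. In particular, $3$ is the least
dimension in which non-isomorphic graphs can be quantum isomorphic. Second, it
determines the complexity of solving linear systems modulo $m$ by $d\times d$
matrices, for every pair $(m,d)$.

The proof rests on a single infinite system, which has a variable for each ray
of $\C^d$ and an equation for each orthonormal basis. We show that when the
modulus is a prime dividing $d$, its solutions by $d\times d$ matrices must
send rays to reflections, and orthogonal rays to reflections with orthogonal
axes. By compactness, a finite part of the system already expresses
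orthogonality.

The paper is arranged as follows. Sect.~2 contains the definitions and the
passage from linear systems to graphs. Sects.~3 and 4 treat the scalar and the
matrix solutions of the infinite system. In Sect.~5 we encode polynomial
equations by orthogonality relations. These results are combined in Sect.~6.

\medskip\noindent
{\em Conventions.} Graphs are finite and simple. A {\em ray} is a one
dimensional subspace, and a {\em frame} of $\C^k$ is a set of $k$ mutually
orthogonal rays. For $d\ge3$, a {\em reflection} of $\C^d$ means a unitary
with exactly two eigenvalues, of multiplicities $1$ and $d-1$. Its {\em axis}
is its one dimensional eigenspace. The axes of two commuting reflections are
equal or orthogonal. The class $\exists\R$ consists of the problems reducible
to the existential theory of the real numbers; it contains NP. All reductions
are polynomial time many-one reductions.

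\medskip\noindent
{\em Notation.} We write $P_k$ for the compact space of rays of $\C^k$, and
$\zeta_m=e^{2\pi i/m}$. A nonzero vector also stands for the ray that it
spans. The adjacency matrix of a graph $X$ is $A_X$.

\section{Quantum isomorphisms and linear systems}

\begin{DF}[cf.\ \cite{AMR}]
A {\bf quantum isomorphism of dimension $d$} from a graph $X$ to a graph $Y$
is a matrix $u=(u_{xy})_{x\in X,\,y\in Y}$ of orthogonal projections on $\C^d$
such that

(1). each row and each column of $u$ has sum $1$;

(2). $A_Xu=uA_Y$.

\noindent If such a matrix exists, we write $X\cong_dY$.
\end{DF}

The relations in (1) are those of Wang's quantum permutation group \cite{Wa}.
They imply that distinct entries in a row or column have product zero.
Multiplying the $(x,y')$ entry of (2) by $u_{xy}$ on the left and by
$u_{x'y'}$ on the right, we obtain
\begin{equation}\label{orth}
u_{xy}u_{x'y'}=0\quad\text{if}\quad (A_X)_{xx'}\ne(A_Y)_{yy'}.
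\end{equation}
It follows that
\begin{equation}\label{deg}
\deg(x)\,u_{xy}=\sum_{x'\sim x,\ y'\sim y}u_{xy}u_{x'y'}=\deg(y)\,u_{xy}.
\end{equation}

\begin{DF}[cf.\ \cite{CM}]
Consider a linear system over $\Z_m$, with equations
$\sum_{j\in V_i}a_{ij}x_j=b_i$. A {\bf solution of dimension $d$} is a family
of matrices $T_j\in U(d)$ with $T_j^m=1$ such that, for each $i$, the $T_j$
with $j\in V_i$ commute and
$$\prod_{j\in V_i}T_j^{a_{ij}}=\zeta_m^{b_i}\,1 .$$
\end{DF}

Solutions of dimension $1$ are the usual solutions. The next construction is a
version of those in \cite{CFI,AMR}. We give the proof because we need an
arbitrary modulus and exact control of the dimension.

\begin{PROP}\label{graphs}
Fix $m,k\ge2$. Given a finite system over $\Z_m$ with equations
$\sum_{j\in V_i}x_j=b_i$, where $|V_i|=k$, one can construct in polynomial
time graphs $X,Y$ such that, for every $n$, we have $X\cong_nY$ if and only if
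the system has a solution of dimension $n$.
\end{PROP}

\begin{proof}
We first define a colored graph $X_b$. For each variable $j$ and each
$a\in\Z_m$, take vertices $(j,a)$, $(j,a)'$, $(j,a)''$ and edges
$$(j,a)\sim(j,a)'\sim(j,a)''\sim(j,a+1).$$
For each equation $i$ and each $f:V_i\to\Z_m$ with sum $b_i$, take a vertex
$[i,f]$ adjacent to $(j,f(j))$ for all $j\in V_i$. Use one color for each
equation, and three colors for each variable, according to the number of
primes. Define $X_0$ in the same way with all $b_i$ replaced by $0$.

Let $u$ be a quantum isomorphism from $X_0$ to $X_b$ that preserves colors,
meaning that $u_{xy}=0$ when $x,y$ have different colors. The edges displayed
above show that the three blocks of $u$ belonging to $j$ are equal and commute
with the cyclic shift. So their $(a,a')$ entries have the form $E_j(a'-a)$,
where the projections $E_j(a)$ have sum $1$. The entry of $A_{X_0}u=uA_{X_b}$
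in row $[i,0]$ and column $(j,a)$, for $j\in V_i$, reads
$$E_j(a)=\sum_{g:\ g(j)=a}u_{[i,0],[i,g]}.$$
Hence $T_j=\sum_a\zeta_m^aE_j(a)$ equals
$\sum_g\zeta_m^{g(j)}u_{[i,0],[i,g]}$ for each $j\in V_i$. Thus the $T_j$ form
a solution.

Conversely, let $(T_j)$ be a solution, with spectral projections $E_j(a)$.
Put $Q_i(g)=\prod_{j\in V_i}E_j(g(j))$. This vanishes unless $g$ has sum
$b_i$. Define the blocks of the variables as above, and let
$u_{[i,f],[i,g]}=Q_i(g-f)$. Rows and columns have sum $1$. The remaining
intertwining relations are the identities
$$\sum_{g:\ g(j)=a}Q_i(g-f)=E_j(a-f(j)),\qquad
\sum_{f:\ f(j)=a}Q_i(g-f)=E_j(g(j)-a).$$

It remains to remove the colors. Number them $1,2,\dots$, and let $N$ exceed
the number of vertices. In $X_0$ and $X_b$, attach $cN$ numbered leaves to
each vertex of color $c$, and call the results $X$ and $Y$. By \eqref{deg}, a
quantum isomorphism from $X$ to $Y$ restricts to a color preserving one from
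$X_0$ to $X_b$. A color preserving $u$ extends to $X,Y$ if we put
$\delta_{rs}u_{xy}$ between the $r$-th leaf at $x$ and the $s$-th leaf at $y$.
\end{proof}

\section{Frame functions with values in a finite group}

Let $G$ be an abelian group. A map $\nu:P_k\to G$ is a {\bf frame function} if
its sum over a frame does not depend on the frame. This sum is called its
{\bf weight}.

\begin{THM}\label{scalar}
If $k\ge3$ and $G$ is finite, every frame function $P_k\to G$ is constant.
\end{THM}

\begin{proof}
The restriction of a frame function to a subspace is a frame function, so we
may assume $k=3$.

{\em Step 1.} Fix a unit vector $e$. The {\em height} of a unit vector $v$ is
$|\langle v,e\rangle|^2$; the heights in a frame have sum $1$. For $|z|=1$,
let $R_z$ multiply $e$ by $z$ and fix $e^\perp$. Put
$$\sigma(v)=\nu(v)+\nu(R_{-1}v),\qquad \delta_z(v)=\sigma(v)-\sigma(R_zv).$$
We claim that $\delta_z=0$.

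The function $\delta_z$ is a frame function of weight $0$. It vanishes at
heights $0$ and $1$, since those rays are fixed. It also vanishes at height
$1/2$, since in that case $\{v,R_{-1}v\}$ and $\{R_zv,R_{-z}v\}$ are
orthogonal pairs spanning the same plane.

Let $0<t<1/2$ and $s=1/2-t$. Choose unit vectors $\xi,\eta\in e^\perp$ with
$$\langle\xi,\eta\rangle=-\Big(\frac{ts}{(1-t)(1-s)}\Big)^{1/2}\in(-1,0).$$
For $g\in U(e^\perp)$, the vectors $\sqrt t\,e+\sqrt{1-t}\,g\xi$ and
$\sqrt s\,e+\sqrt{1-s}\,g\eta$ are orthogonal, and the third ray of their
frame has height $1/2$. Therefore
$$F(g):=\delta_z(\sqrt t\,e+\sqrt{1-t}\,g\xi)
=-\delta_z(\sqrt s\,e+\sqrt{1-s}\,g\eta).$$
So $F$ is right invariant under the stabilizer of $\xi$ and under that of
$\eta$. These are the one-parameter groups generated by $iP$ and $iQ$, where
$P,Q$ are two noncommuting projections of rank one on $e^\perp\cong\C^2$. As
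$iP,iQ$ generate the Lie algebra $\mathfrak u(2)$, the two groups generate
$U(2)$ as an abstract group. Thus $F$ is constant, and $\delta_z$ is constant
at height $t$.

A ray of height $t>1/2$ lies in a frame with heights $t,1-t,0$. Hence
$\delta_z$ has a constant value $c_t(z)$ at every height $t$. Since $R_z$
preserves heights, $c_t(zz')=c_t(z)+c_t(z')$. The circle group is divisible
and $G$ is finite, so $c_t=0$. This proves the claim.

{\em Step 2.} Fix a two dimensional subspace, and identify its rays with the
unit sphere of $\R^3$ in the usual way. Orthogonal rays are then antipodal.
For $e$ in this subspace, the $R_z$ are the rotations about the axis through
$e$, and $R_{-1}$ is the half turn.

The sum $\nu(x)+\nu(y)$ depends only on $x+y\in\R^3$. For $x+y\ne0$ this is
Step~1, applied with the axis through $x+y$. For $x+y=0$ it is the frame
property. Consequently there is a well defined odd function $\psi$ on the ball
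$|w|\le2$ with
$$\psi(x-y)=\nu(x)-\nu(y).$$
If $a\perp b$ and $|a+b|\le2$, the points $0,a,a+b$ lie on a sphere of
radius~$1$, so $\psi(a+b)=\psi(a)+\psi(b)$.

Now let $a,b$ be positive multiples of one vector, with $|a+b|\le2$. Choose
$c\perp a$ with $|c|^2=|a||b|$. Then $a+c\perp b-c$, and
$$\psi(a+b)=\psi(a+c)+\psi(b-c)=\psi(a)+\psi(c)+\psi(b)-\psi(c).$$
It follows that $\psi(w)=|G|\,\psi(w/|G|)=0$ for all $w$. Thus $\nu$ is
constant on each two dimensional subspace, and so it is constant.
\end{proof}

\noindent{\em Remark.} Frame functions with values in finite groups were
studied by Harding, Jager and Smith \cite{HJS}, who treat infinite dimensional
Hilbert spaces, and by Vor\'a\v cek and Navara \cite{VN}, who treat $G=\Z_2$
on $\R^3$. Symmetrizing a frame function is a device of Cooke, Keane and Moran
\cite{CKM}. The vector $c$ in Step~2 comes from the theory of orthogonally
additive functions \cite{GS}.

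\section{Frame functions with values in $U(n)$}

Fix $m\ge2$. A {\bf matrix frame function} is a map $\mu:P_k\to U(n)$ such
that $\mu(v)^m=1$, orthogonal rays have commuting images, and the product of
$\mu$ over every frame is one and the same scalar, its weight.

The basic example has $n=k$ and weight $\zeta_m$. It sends $v$ to the
reflection $S_v$ that equals $\zeta_m$ on $v$ and $1$ on $v^\perp$.

Note that each eigenspace of $\mu(v)$ is invariant under the $\mu(w)$ with
$w\perp v$. It therefore carries a matrix frame function on the rays of
$v^\perp$.

\begin{LM}\label{simple}
Let $k\ge3$. If every value of a matrix frame function $\mu$ is scalar or has
simple spectrum, then $\mu$ is constant.
\end{LM}

\begin{proof}
A non-scalar $\mu(v)$ generates a maximal abelian $*$-subalgebra $D_v$, and
commuting non-scalar values generate the same one. Choose a character $\chi_D$
of each such subalgebra $D$. Put $\nu(v)=\chi_{D_v}(\mu(v))$ if $\mu(v)$ is
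not scalar, and $\nu(v)=\mu(v)$ otherwise. Then $\nu$ is a frame function with
values in the $m$-th roots of unity. By Theorem~\ref{scalar} it is constant,
whatever the choices.

This proves the lemma if all values are scalar. Suppose $\mu(v)$ is not.
Changing $\chi_{D_v}$ alone changes $\nu(v)$, hence changes $\nu(w)$ for every
$w$. So all $\mu(w)$ lie in $D_v$. Each character of $D_v$ takes a single
value on them, so they are equal.
\end{proof}

\begin{PROP}\label{small}
If $k\ge3$ and $n<k$, every matrix frame function $P_k\to U(n)$ is constant.
\end{PROP}

\begin{proof}
For $k=3$ this follows from Lemma~\ref{simple}. Let $k\ge4$, and use
induction. By Theorem~\ref{scalar}, we may assume that some $\mu(v)$ is not
scalar. Its eigenspaces have dimension less than $k-1$, so $\mu$ has a
constant value $T$ on $v^\perp$. As $\mu(v)T^{k-1}$ is scalar, $T$ is not
scalar.

The same argument therefore applies to each $w\perp v$, and $\mu$ is constant
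on $w^\perp$. Its value there is $T$, because $v^\perp\cap w^\perp\ne0$. Every
ray is orthogonal to some $w\perp v$, so $\mu=T$ everywhere.
\end{proof}

\begin{THM}\label{rigid}
Let $d\ge3$, and let $m=p$ be a prime dividing $d$.

(1). There is no matrix frame function $P_d\to U(n)$ of weight $\zeta_p$ with
$n<d$.

(2). If $\mu:P_d\to U(d)$ is a matrix frame function of weight $\zeta_p$, then
every $\mu(v)$ is a reflection, and orthogonal rays give reflections with
orthogonal axes.
\end{THM}

\begin{proof}
(1). A constant matrix frame function $T$ has weight $T^d=1$. Now apply
Proposition~\ref{small}.

(2). {\em The case $d\ge4$.} By (1), the values of $\mu$ have no common
invariant subspace other than $0$ and $\C^d$. In particular some value is not
scalar.

Let $\mu(v)$ be any non-scalar value. Suppose that all its eigenspaces have
dimension less than $d-1$. By Proposition~\ref{small}, $\mu$ has a constant
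value $T$ on $v^\perp$, and $T$ is not scalar. Every ray is orthogonal to a
ray in $v^\perp$, so $T$ commutes with all values of $\mu$. This is
impossible. Hence $\mu(v)$ is a reflection. By Theorem~\ref{scalar}, all
$\mu(w)$ with $w\perp v$ have the same eigenvalue on its axis.

Let $B$ be a frame. Suppose that two rays $v\ne w$ of $B$ give reflections
with the same axis. The eigenvalue of $\mu$ on this axis is constant on
$B\setminus\{v\}$ and on $B\setminus\{w\}$, hence on $B$. The product over $B$
then has the eigenvalue $1$, contrary to hypothesis. So the reflections in
$\mu(B)$ have mutually orthogonal axes.

If there were at least one of these reflections but fewer than $d$, the
product over $B$ would take different values on an axis and on a vector
orthogonal to all the axes. Hence either every ray of $B$ gives a reflection,
or none does. Any two rays have a common orthogonal ray, so every $\mu(v)$ is
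a reflection.

{\em The case $d=3$.} Here $p=3$; write $\zeta=\zeta_3$. A matrix $T\in U(3)$
with $T^3=1$ is a reflection if $\det T\ne1$. If $\det T=1$, it is scalar or
has simple spectrum. By Theorem~\ref{scalar}, $\det\mu$ is constant. If this
constant were $1$, then $\mu$ would be constant by Lemma~\ref{simple}, which
is impossible. So all values of $\mu$ are reflections.

Each reflection with cube $1$ can be written uniquely as $\zeta^sS_\ell^c$,
with $s\in\Z_3$, $c\in\{1,2\}$ and $\ell\in P_3$. If three such reflections
commute and have scalar product, there are two possibilities:
\begin{itemize}
\item[(a)] the axes coincide, and the exponents $c$ have sum $0$ modulo $3$;
\item[(b)] the axes form a frame, and the exponents $c$ are equal.
\end{itemize}
We must exclude (a) for $\mu$. Suppose that it occurs on a frame $B_0$. Define
$$\hat\mu(\zeta^sS_\ell^c)=\zeta^s\mu(\ell)^c,$$
which is again a reflection with cube $1$. Inspection of (a) and (b) shows
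that $\hat\mu$ sends a commuting triple with product $\zeta$ to another such
triple. It sends triples of type (a), and triples whose axes form $B_0$, to
triples of type (a).

By (1) and compactness, there is a finite set $\F_0$ of frames for which no
assignment of cube roots of unity to the rays has product $\zeta$ on each
member of $\F_0$. Consider the assignments $\rho$ of reflections with cube $1$
that give a commuting triple with product $\zeta$ on each member of $\F_0$.
One example is $\rho(v)=S_v$. Choose $\rho$ with as many frames of type (a) as
possible.

If some frame had type (b), we could conjugate $\rho$ so that its axes form
$B_0$. Then $\hat\mu\circ\rho$ would have more frames of type (a). So all
frames of $\F_0$ have type (a). But then the eigenvalues of the $\rho(v)$ on
their axes have product $\zeta$ on each member of $\F_0$, a contradiction.
\end{proof}

For a set $\F$ of frames of $\C^d$, let $L_m(\F)$ be the linear system
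$$\sum_{v\in B}x_v=1,\qquad B\in\F,$$
over $\Z_m$. It always has the solution $T_v=S_v$, of dimension $d$. Let
$e_1,\dots,e_d$ be the standard frame.

\begin{COR}\label{gadget}
Let $d\ge3$, and let $p$ be a prime dividing $d$. There is a finite set $\F$
of frames, containing the standard one, such that

(1). $L_p(\F)$ has no solution of dimension less than $d$;

(2). in every solution of dimension $d$, the matrices $T_{e_1}$ and $T_{e_2}$
are reflections with orthogonal axes.
\end{COR}

\begin{proof}
Let $K=\{T\in U(d):T^p=1\}$. On commuting pairs in $K$, the ranks of the joint
spectral projections are locally constant. These ranks determine whether the
pair consists of reflections with orthogonal axes.

Hence, for each finite $\F$ containing the standard frame, the maps $P_d\to K$
that satisfy $L_p(\F)$ and violate (2) form a closed subset of the compact
space $K^{P_d}$. These sets decrease as $\F$ grows, and their intersection is
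empty by Theorem~\ref{rigid}. So one of them is empty. The same argument in
each dimension $n<d$ gives (1), after $\F$ is enlarged.
\end{proof}

\section{Orthogonal representations in $\C^d$}

An {\bf orthogonal representation} of a graph in $\C^d$ is a map from its
vertices to $P_d$ that sends adjacent vertices to orthogonal rays. Nothing is
required of other pairs. The angle between two rays, spanned by unit vectors
$v,w$, is $\arccos|\langle v,w\rangle|$. It is a metric on $P_d$.

We use Gleason's theorem \cite{Gl}: a nonnegative real frame function of
weight $1$ on $P_3$ has the form $w\mapsto\langle Dw,w\rangle$ on unit
vectors, where $D$ is positive and has trace $1$. The idea of combining it
with compactness is due to Pitowsky \cite{Pi}.

\begin{LM}\label{link}
There is a graph with two marked vertices such that

(1). no orthogonal representation in $\C^3$ sends them to orthogonal rays;

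(2). any two rays at angle at most $\pi/3$ are their images under some
orthogonal representation in $\C^3$.
\end{LM}

\begin{proof}
Suppose that $\phi:P_3\to P_3$ sends orthogonal rays to orthogonal rays. For
fixed $v$, the function $w\mapsto|\langle\phi(v),\phi(w)\rangle|^2$ is a
nonnegative frame function of weight $1$, equal to $1$ at $v$. By Gleason's
theorem it equals $|\langle v,w\rangle|^2$. So $\phi$ preserves angles.

Fix rays $v,w$ at angle $\pi/6$. By compactness of $P_3^{P_3}$, they lie in a
finite set of rays such that every representation of its orthogonality graph
puts them at angle less than $\pi/4$. Glue two copies of this graph at $w$,
and mark the two copies of $v$.

The triangle inequality gives (1). If two rays are at angle at most $\pi/3$,
some ray is at angle $\pi/6$ from both. Since $U(3)$ is transitive on pairs at
a given angle, (2) follows.
\end{proof}

The next proof uses von Staudt constructions, in the manner of Mn\"ev
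\cite{Mn}. For related hardness results see Peeters \cite{Pe}, and Herrmann
and Ziegler \cite{HZ}.

\begin{PROP}\label{hard}
For each $d\ge3$, it is $\exists\R$-hard to decide whether a graph has an
orthogonal representation in $\C^d$.
\end{PROP}

\begin{proof}
It suffices to treat $d=3$, since one can add $d-3$ vertices adjacent to each
other and to all the old ones.

It is $\exists\R$-complete to decide whether finitely many quadratic
polynomials with integer coefficients have a common zero in the closed unit
ball \cite{Sc}. Add one variable, together with the equation $\sum x_i^2-1=0$.
A positive multiple of each polynomial can be computed in polynomially many
steps from the variables and the constants $0,\pm1$, by taking products and
averages of two terms. We thus obtain an equivalent system of equations of the
forms
\begin{equation}\label{eqs}
x=c\quad(c=0,\pm1),\qquad z=(x+y)/2,\qquad z=xy,
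\end{equation}
in which all real solutions have their coordinates in $[-1,1]$. We may assume
that one of the equations is of the form $x=1$.

We now build a graph, regarding rays as points of the projective plane. To
{\em link} two vertices means to make them the marked vertices of a new copy
of the graph in Lemma~\ref{link}. Start with a triangle $a_1,a_2,a_3$ and a
vertex $a_0$ linked to each of them. In any representation these four points
are in general position. So there are coordinates in which
$$a_1=(1:0:0),\quad a_2=(0:1:0),\quad a_3=(0:0:1),\quad a_0=(1:1:1),$$
and the inner product is $\sum h_i\xi_i\bar\eta_i$ with $h_i>0$.

Three points are collinear exactly when some ray is orthogonal to all of them.
We can therefore impose collinearity by adding a common neighbor. In
particular we can force a new vertex to be the intersection of two distinct
lines, each given by two distinct points. Any fixed point with rational
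coordinates is obtained from $a_0,\dots,a_3$ by finitely many such steps. We
use a bounded number of these points below.

For each variable, take a vertex collinear with $a_1,a_3$ and linked to $a_3$.
It must have the form $(x:0:1)$ with $x\in\C$. Add five further vertices by
the following central projections:
$$\begin{array}{cccc}
\text{point}&\text{center}&\text{target line}&\text{image}\\[2pt]
(x:0:1)&(0:1:0)&\xi_2=\xi_3&(x:1:1)\\
(x:0:1)&(0:1:0)&\xi_2=2\xi_3&(x:2:1)\\
(x:0:1)&(1:1:0)&\xi_1=0&(0:-x:1)\\
(0:-x:1)&(1:0:1)&\xi_3=0&(1:x:0)\\
(1:x:0)&(0:1:1)&\xi_2=0&(1:0:-x)
\end{array}$$
In each row the center differs from the point and is off the target line. So
the image is forced for every $x\in\C$.

The three equations in \eqref{eqs} are equivalent, in order, to the
collinearity of the triples
\begin{gather*}
(x:0:1),\ (c:0:1),\ (0:1:0);\\
(x:0:1),\ (z:1:1),\ (y:2:1);\\
(y:0:1),\ (1:x:0),\ (0:-z:1).
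\end{gather*}
Impose these. Finally, for each variable, join $(x:0:1)$ to $(1:0:-x)$ by an
edge. This says that $h_1x=h_3\bar x$. The variable equal to $1$ gives
$h_1=h_3$, so all variables are real. Thus a representation yields a real
solution.

Conversely, given a real solution, use the displayed points with the standard
inner product. The linked pairs are at angle $\arccos(1/\sqrt3)<\pi/3$, or at
angle at most $\pi/4$. By Lemma~\ref{link}.(2), the assignment extends to a
representation of the whole graph.
\end{proof}

\section{The main result}

We first put the preceding sections together for linear systems, and then
deduce the result for graphs.

\begin{THM}\label{systems}
Fix $m\ge2$ and $d\ge1$.

(1). If $d\le2$ or $\gcd(m,d)=1$, a finite linear system over $\Z_m$ has a
solution of dimension $d$ if and only if it has a solution in $\Z_m$. This can
be decided in polynomial time.

(2). In all other cases, deciding whether it has a solution of dimension $d$
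is $\exists\R$-complete.
\end{THM}

\begin{proof}
(1). A solution in $\Z_m$ gives a scalar solution in every dimension.
Conversely, let $(T_j)$ be a solution of dimension $d$, and write
$\det T_j=\zeta_m^{y_j}$. Then $\sum_ja_{ij}y_j=db_i$, which gives a solution
in $\Z_m$ if $d$ is invertible modulo $m$. If $d=2$, choose a character of
each maximal abelian $*$-subalgebra of $M_2(\C)$, and evaluate the $T_j$ as in
the proof of Lemma~\ref{simple}. The result is a scalar solution.

(2). The conditions on the entries of the $T_j$ are real polynomial equations,
so the problem lies in $\exists\R$.

Let $p$ be a prime dividing $m$ and $d$, and take $\F$ from
Corollary~\ref{gadget}. It does not depend on the input. Let $H$ be a graph,
which we may assume is nonempty and has no isolated vertices. Form a system
$L_H$ over $\Z_p$ as follows. It has a variable for each vertex of $H$. For
each edge it has a copy of $L_p(\F)$, in which $x_{e_1}$ and $x_{e_2}$ are
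identified with the variables of the two endpoints.

In a solution of $L_H$ of dimension $d$, the vertex variables are reflections.
By Corollary~\ref{gadget}.(2), their axes form an orthogonal representation of
$H$ in $\C^d$.

Conversely, let $\phi$ be such a representation. For each edge $\{a,b\}$,
choose $g\in U(d)$ that sends the rays $e_1,e_2$ to $\phi(a),\phi(b)$, and use
the solution $T_v=S_{gv}$ on that copy. These solutions agree on the shared
variables, since the vertex $a$ always receives $S_{\phi(a)}$.

By Proposition~\ref{hard}, this proves hardness over $\Z_p$. To pass to
$\Z_m$, replace each right hand side $1$ by $m/p$, and add the equation $px=0$
for each variable. The solutions are unchanged.
\end{proof}

\begin{THM}\label{main}
Fix $d\ge1$.

(1). If $d\le2$, then $X\cong_dY$ if and only if $X$ and $Y$ are isomorphic.

(2). If $d\ge3$, deciding whether $X\cong_dY$ is $\exists\R$-complete, and in
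particular NP-hard. The same holds for deciding whether $X\cong_nY$ for some
$n\le d$.

(3). If $d\ge3$, there are graphs $X,Y$ such that $X\cong_nY$ if and only if
$d$ divides $n$.
\end{THM}

\begin{proof}
(1). An isomorphism gives a quantum isomorphism in every dimension, and the
case $d=1$ is clear. Let $u$ have dimension $2$. Choose a unit vector $\xi$
such that no $\langle u_{xy}\xi,\xi\rangle$ equals $1/2$. The nonzero entries
of a row or column are either a single identity matrix or two complementary
projections. So the pairs with $\langle u_{xy}\xi,\xi\rangle>1/2$ define a
bijection. No two of the corresponding projections have product zero. By
\eqref{orth}, the bijection is an isomorphism.

(2). Both problems lie in $\exists\R$ by definition. Take a prime $p$ dividing
$d$, and apply Proposition~\ref{graphs} to the system $L_H$ above. The
resulting graphs satisfy $X\cong_dY$ exactly when $H$ has an orthogonal
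representation in $\C^d$. By Corollary~\ref{gadget}.(1), they have no quantum
isomorphism of smaller dimension. Both assertions now follow from
Proposition~\ref{hard}.

(3). By Theorem~\ref{scalar}, every frame function $P_d\to\Z_d$ is constant,
and so has weight $0$. By compactness there is a finite set $\F$ of frames
such that, for each $r\ne0$ in $\Z_d$, no function $P_d\to\Z_d$ has sum $r$ on
every member of $\F$.

If $L_d(\F)$ has a solution of dimension $n$, its determinants give such a
function with $r=n$. Hence $d$ divides $n$. Conversely, the matrices
$S_v\otimes1$ give a solution in every dimension divisible by $d$. Now apply
Proposition~\ref{graphs}.
\end{proof}

\noindent{\em Concluding Remarks.}
(1). For an odd prime $p$, Theorem~\ref{systems}.(1) and
Corollary~\ref{gadget} show that $p$ is the least dimension in which a system
with no solution in $\Z_p$ can be solved by matrices. For $p=2$ the least
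dimension is $4$, that of the magic square.

(2). The fixed finite configurations used above were obtained by compactness.
They can be found by exhaustive search, since the first order theory of $\R$
is decidable, but we give no bound on their size. It would be interesting to
find the smallest non-isomorphic graphs with $X\cong_3Y$.

(3). Complex scalars are used in Step~1 of Theorem~\ref{scalar}, where the
stabilizers of $\xi$ and $\eta$ are circles. Our proof does not cover quantum
isomorphisms whose entries are required to be real $d\times d$ matrices.

\end{document}
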